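\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathtt d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\evol}{evol}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}

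\title{On Nelson's Criterion for Unitary Representations\\
of Infinite Dimensional Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Nelson's criterion, a $*$-representation of a finite dimensional Lie
algebra is integrable if its Laplacian is essentially selfadjoint. We extend
this criterion and its converse to infinite dimensions. A continuous
$*$-representation $\rho$ of the Lie algebra of vector fields on a compact
manifold, of a semisimple current algebra, or of the Virasoro algebra is
integrable if all operators $\rho(x)^2+\rho(y)^2+\rho(z)^2$ are essentially
selfadjoint. For an arbitrary $1$-connected Banach--Lie group the same holds
with rapidly convergent series of squares. Conversely, all these operators are
essentially selfadjoint in every smooth unitary representation of every
$C^0$-regular Lie group.

For all $1$-connected $C^0$-regular Lie groups we also solve the
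non-commutative moment problem: a functional on the enveloping algebra is
integrable if and only if it is continuous and strongly positive. Analytic
vectors cannot lead to such characterizations. We show that a smooth
representation of a Banach--Lie group may have none, and that every analytic
vector for the Lie algebra of smooth vector fields is invariant.
\end{abstract}

\tableofcontents

\section{Introduction}

A unitary representation $(\pi,\cH)$ of a Lie group $G$, modeled on a locally
convex space, is called {\it smooth} if its space $\cH^\infty$ of smooth
vectors is dense. The Lie algebra $\g$ then acts on $\cH^\infty$ by
skew-symmetric operators $\dd\pi(x)$. In practice the representation of $\g$
is often constructed first, and the representation of $G$ has to be found. For
a $1$-connected group $G$, Neeb \cite{Ne11} isolates two forms of this task:
\begin{description}
\item{(IR)} Characterize the $*$-representations $(\rho,\cD)$ of $\g$ which are
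{\it integrable}, i.e., restrictions of $\dd\pi$ for a unitary representation
$\pi$ of $G$ on the completion of $\cD$.
\item{(IF)} Characterize the linear functionals on the enveloping algebra
$U_\C(\g)$ which are {\it integrable}, i.e., of the form
$a\mapsto\la\dd\pi(a)v,v\ra$ with a smooth vector $v$.
\end{description}

In finite dimensions both problems have classical answers. Let
$x_1,\ldots,x_n$ be a basis of $\g$. Nelson \cite{Nel59} shows that $\rho$ is
integrable if $\sum_j\rho(x_j)^2$ is essentially selfadjoint, and that it is
not enough for each $\rho(x)$ to be essentially skew-adjoint. Conversely, sums
of squares are essentially selfadjoint on $\cH^\infty$ (\cite{NS59},
\cite{Jo75}). For (IF), Schm\"udgen \cite{Sch78} shows that a functional is
integrable if and only if it is non-negative on every element which acts by a
positive operator in all unitary representations.

In infinite dimensions most known criteria are only sufficient. For
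Banach--Lie groups, and under uniformity assumptions for BCH--Lie groups, Neeb
\cite{Ne11} integrates representations on spaces of analytic vectors, and
positive analytic functionals. Merigon \cite{Me11} refines this for
Banach--Lie groups by a criterion which requires the one-parameter groups to
preserve the domain and to satisfy a commutation relation. Toledano Laredo
\cite{TL99} covers loop groups and $\Diff(\mathbb S^1)$ by assuming a scale of
estimates with respect to an auxiliary positive operator. Janssens and Neeb
\cite{JN19} obtain an equivalence for regular groups with barrelled Lie
algebra, but their condition already asks for solutions in $\cD$ of all
equations $\dot v=\rho(\xi(t))v$, depending smoothly on the curve~$\xi$. For
(IF), necessary and sufficient conditions are known in the commutative case,
in particular for nuclear spaces (\cite{BY75}, \cite[Sect.~12.5]{Sch90}). We
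are not aware of a version of Nelson's or Schm\"udgen's criterion for
general Banach--Lie groups, for loop groups or for diffeomorphism groups.

Here we prove such versions. We work with groups that are {\it regular} in the
sense of Definition~\ref{def:reg}, a class containing all groups just
mentioned by name. Representations of $\g$ are assumed to be continuous
(Definition~\ref{def:rep}), which is necessary for integrability. A {\it
Nelson Laplacian} is an operator $\sum_m\rho(x_m)^2$, where $(x_m)$ is a
rapidly decreasing sequence in $\g$. For a $1$-connected regular Lie group $G$
our main results are the following.
\begin{description}
\item{(A)} If $\g$ is the Lie algebra $\cV(M)$ of vector fields on a compact
manifold, then $\rho$ is integrable as soon as
$\rho(x)^2+\rho(y)^2+\rho(z)^2$ is essentially selfadjoint for all
$x,y,z\in\g$. The same is true for semisimple current algebras, affine and
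Virasoro algebras, and the unitary Lie algebra of a von Neumann algebra
(Theorem~\ref{thm:three}).
\item{(B)} If $G$ is a Banach-- or BCH--Lie group, then $\rho$ is integrable as
soon as all its Nelson Laplacians are essentially selfadjoint
(Theorem~\ref{thm:series}).
\item{(C)} Conversely, for every $G$ and every smooth unitary representation,
all Nelson Laplacians are essentially selfadjoint on $\cH^\infty$
(Theorem~\ref{thm:nec}).
\item{(D)} For every $G$, a functional on $U_\C(\g)$ is integrable if and only
if it is continuous and strongly positive in Schm\"udgen's sense
(Theorem~\ref{thm:moment}).
\end{description}
For the groups in (A) and (B), the smooth unitary representations thus
correspond bijectively to the maximal representations of $\g$ satisfying
Nelson's condition (Corollary~\ref{cor:bij}). For the remaining regular groups
we do not know whether this condition is sufficient, but
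Proposition~\ref{prop:general} gives a variant which is.

Sections~\ref{sec:2} and \ref{sec:3} contain the definitions and reduce
integrability to a commutation relation between one-parameter groups. This
reduction follows \cite{JM84} and \cite{Me11} and uses product integrals as in
\cite{TL99}. In Section~\ref{sec:4} we prove (A) and (B). Nelson's elliptic
estimates are not available, since brackets lead out of the span of the $x_m$.
We replace them by choosing, for each suitable pair $(x,y)$, a Laplacian which
controls $x$ and $y$ and almost commutes with $\rho(x)$, so that the commutator
methods of \cite{FL74} and \cite{Fr77} apply. We also obtain a criterion with
a single Laplacian, and from it an analog of Harish-Chandra's integrability
theorem for admissible modules. Section~\ref{sec:5} proves (C). Its key point
is that suitably scaled random walks on $G$ stay in a fixed compact set with
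probability at least $1/2$. Section~\ref{sec:6} proves (D).

The final Section~\ref{sec:7} shows why one has to go beyond analytic vectors.
In \cite{Ne11} it is asked whether every smooth representation of a
Banach--Lie group has a dense space of them, and it is suggested that they may
be useful for diffeomorphism groups. The answer to the question is negative
(Example~\ref{ex:orlicz}), and every analytic vector for $\cV(M)$ is
annihilated by $\cV(M)$ (Theorem~\ref{thm:noana}).

\section{Regular Lie groups and $*$-representations}\label{sec:2}

We use the calculus and the Lie groups of \cite[Sect.~2]{Ne11}. For a
piecewise $C^1$-path $g$ in $G$ we write $\delta g=\dot gg^{-1}$, so that
$\delta(gh)=\delta g+\Ad(g)\delta h$. The letter $M$ always denotes a compact
manifold without boundary.

\begin{defn}\label{def:reg}
In this paper $G$ is called {\it regular} if $\g$ is complete and $G$ is
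$C^0$-regular. The latter means that each $\xi\in C([0,1],\g)$ equals
$\delta g$ for a $C^1$-path $g$ with $g(0)=\1$, and that $\evol(\xi):=g(1)$
defines a smooth map $C([0,1],\g)\to G$.
\end{defn}

Banach--Lie groups, the groups $C^\infty(M,K)$ with $K$ a finite dimensional
Lie group, and $\Diff(M)$ are regular. So are their covering groups and their
central extensions by one-dimensional Lie groups (see \cite{Gl12},
\cite{GN26}). {\bf From now on $G$ is a regular Lie group.} The next lemma is
known (cf.\ \cite{Ha20}).

\begin{lem}\label{lem:approx}
{\rm(a)} Let $g,g_n\colon[0,1]\to G$ be piecewise smooth paths starting in
$\1$. If $\delta g_n\to\delta g$ uniformly, then $g^{-1}g_n\to\1$ uniformly.

{\rm(b)} $\big(\exp(x_1/n)\cdots\exp(x_k/n)\big)^n\to\exp(x_1+\cdots+x_k)$ for
$x_1,\ldots,x_k\in\g$.
\end{lem}

\begin{proof}
(a) For $h_n=g^{-1}g_n$, the curves
$\delta h_n=\Ad(g)^{-1}(\delta g_n-\delta g)$ tend to $0$ uniformly, because
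$g([0,1])$ is compact. Given $n$ and $t$, choose a $C^1$-map $\sigma$ of
$[0,1]$ onto $[0,t]$ with $0\le\sigma'\le2$ whose derivative vanishes wherever
$\sigma$ passes a corner of $h_n$. Then
$h_n(t)=\evol(\sigma'\cdot(\delta h_n)\circ\sigma)$, and $\evol$ is continuous
in $0$.

(b) Put $\gamma(r)=\exp(rx_1)\cdots\exp(rx_k)$ and
$g_n(\frac jn+r)=\gamma(r)\gamma(\frac1n)^j$ for $0\le r\le\frac1n$. Then
$\delta g_n\to x_1+\cdots+x_k$ uniformly, and (a) applies.
\end{proof}

\begin{defn}\label{def:rep}
(a) A {\it $*$-representation} $(\rho,\cD)$ of $\g$ is a representation by
skew-symmetric operators on a complex pre-Hilbert space $\cD$, whose
completion we denote by $\cH$. It is {\it continuous} if all maps
$(x_1,\ldots,x_n)\mapsto\rho(x_1)\cdots\rho(x_n)v$, $v\in\cD$, are continuous.
For a Fr\'echet--Lie algebra it suffices to require this for $n=1$
(\cite[Sect.~4]{Ne11}).

(b) A sequence $(x_m)$ in $\g$ is {\it rapidly decreasing} if $(m^kx_m)$ is
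bounded for every $k$. For a continuous $*$-representation, the corresponding
{\it Nelson Laplacian} is the symmetric non-positive operator
$$\Delta\colon\cD\to\cH,\qquad\Delta v=\sum_{m=1}^\infty\rho(x_m)^2v.$$

(c) We say that $\rho$ satisfies $(N)$ if all its Nelson Laplacians are
essentially selfadjoint, and $(N_3)$ if this holds for the operators
$\rho(x)^2+\rho(y)^2+\rho(z)^2$, $x,y,z\in\g$.
\end{defn}

Under $(N_3)$ the space $(1-\rho(x)^2)\cD$ is dense. It is contained in both
spaces $(1\pm\rho(x))\cD$, so that every $\rho(x)$ is essentially skew-adjoint.

\section{The commutation relation}\label{sec:3}

In this section $(\rho,\cD)$ is a continuous $*$-representation for which all
$\rho(x)$ are essentially skew-adjoint. We write $A(x)$ for their closures.
For $g\in G$, a unitary operator $U$ and $y\in\g$, consider the relation
\begin{equation}\label{eq:cr}
UA(y)U^{-1}=A(\Ad(g)y).
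\end{equation}
We call $x$ {\it compatible with} $y$ if \eqref{eq:cr} holds for
$(g,U)=(\exp tx,e^{tA(x)})$ and all $t\in\R$.

\begin{lem}\label{lem:closed}
{\rm(a)} For fixed $(g,U)$, the elements $y$ satisfying \eqref{eq:cr} form a
closed subspace. For fixed $y$, the pairs $(g,U)$ satisfying \eqref{eq:cr}
form a closed set, where the unitary group carries the strong topology.

{\rm(b)} The elements $x$ which are compatible with all $y$ form a closed
subspace.
\end{lem}

\begin{proof}
(a) Relation \eqref{eq:cr} implies
$$\la U\rho(y)v,w\ra=-\la Uv,\rho(\Ad(g)y)w\ra\quad\mbox{ for }\quad v,w\in\cD.$$
Conversely, this identity yields $UA(y)U^{-1}\subseteq A(\Ad(g)y)$, and both
operators are skew-adjoint. Hence it is equivalent to \eqref{eq:cr}, and both
assertions can be read off from it.

(b) For $x=x_1+\cdots+x_k$, the Trotter--Chernoff formula \cite{Ch68} gives
\begin{equation}\label{eq:trotter}
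\big(e^{tA(x_1)/n}\cdots e^{tA(x_k)/n}\big)^n\to e^{tA(x)}\quad\mbox{ strongly},
\end{equation}
since $\cD$ is a core for $A(x)$. By (a) and Lemma~\ref{lem:approx}(b), our
set is a subspace. As $\cD$ is a common core, the map $x\mapsto e^{A(x)}$ is
strongly continuous (\cite[Thms.~VIII.21, VIII.25]{RS}), so that it is closed.
\end{proof}

\begin{prop}\label{prop:int}
If $G$ is $1$-connected and every $x\in\g$ is compatible with every $y\in\g$,
then there is a unique unitary representation $(\pi,\cH)$ of $G$ with
$\cD\subseteq\cH^\infty$ and $\dd\pi(x)|_\cD=\rho(x)$ for $x\in\g$.
\end{prop}

\begin{proof}
{\bf Step 1:} For a step function or a smooth curve $\xi\colon[0,1]\to\g$, let
$g_\xi$ be the path with $g_\xi(0)=\1$ and $\delta g_\xi=\xi$. If $\xi$ is a
step function, then $g_\xi(t)$ is a product of elements $\exp(sx)$, and we let
$U_\xi(t)$ be the corresponding product of the operators $e^{sA(x)}$. The pair
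$(g_\xi(t),U_\xi(t))$ satisfies \eqref{eq:cr} for all $y$. In particular
$U_\xi(t)\cD$ lies in the domain of every $A(y)$. For a second step function
$\eta$ and $v\in\cD$, differentiation therefore gives
\begin{equation}\label{eq:duh}
U_\eta(t)^{-1}U_\xi(t)v-v=\int_0^tU_\eta(r)^{-1}U_\xi(r)\,
\rho\big(\Ad(g_\xi(r))^{-1}(\xi(r)-\eta(r))\big)v\,dr.
\end{equation}

Let $\xi$ be smooth and let $\xi_n$ be step functions converging uniformly to
$\xi$. By Lemma~\ref{lem:approx}(a), $\Ad(g_{\xi_n})^{-1}(\xi_n-\xi_m)$ tends
to $0$ uniformly as $n,m\to\infty$. By \eqref{eq:duh}, $U_{\xi_n}(t)$ converges
strongly, uniformly in $t$, to an isometry $U_\xi(t)$ which does not depend on
the sequence. The same argument for the curve $r\mapsto-\xi(t-r)$ on $[0,t]$
shows that the inverses converge strongly, too. Thus $U_\xi(t)$ is unitary,
and \eqref{eq:duh} remains valid for smooth $\xi$ and $\eta$.

{\bf Step 2:} Let $g(s,t)$ be a smooth homotopy of paths from $\1$ to a fixed
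endpoint. Put $\xi_s=\delta g(s,\cdot)$ and $U_s=U_{\xi_s}$. By
\eqref{eq:duh}, $U_{s'}(t)^{-1}U_s(t)\to1$ strongly for $s'\to s$. Using
\eqref{eq:duh} once more, together with the Maurer--Cartan equation
$\Ad(g)^{-1}\partial_s\xi_s=\partial_t(g^{-1}\partial_sg)$, we get
$$\lim_{s'\to s}\frac{U_{s'}(1)^{-1}U_s(1)v-v}{s-s'}
=\int_0^1\rho\big(\partial_t(g^{-1}\partial_sg)\big)v\,dt=0.$$
Hence $s\mapsto U_s(1)v$ has derivative zero. As $G$ is $1$-connected,
$\pi(g_\xi(1)):=U_\xi(1)$ is well defined on $G$. Concatenating paths which
are constant near their endpoints shows that $\pi$ is a homomorphism.

{\bf Step 3:} For $\eta=0$, formula \eqref{eq:duh} says that
$\frac d{dt}\pi(g(t))v=\pi(g(t))\rho(g(t)^{-1}\dot g(t))v$ along every smooth
path. Applied to the segments from $\1$ to $g$ in a chart, this shows that
$\pi(g)v\to v$ for $g\to\1$, so that $\pi$ is continuous. The maps
$(g,x_1,\ldots,x_n)\mapsto\pi(g)\rho(x_1)\cdots\rho(x_n)v$ are therefore
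continuous, and the derivative of each in the variable $g$ is given by the
next one. Hence $v$ is a smooth vector with $\dd\pi(x)v=\rho(x)v$.

Any representation with these properties satisfies $\pi(\exp x)=e^{A(x)}$. By
Lemma~\ref{lem:approx}(a), $\exp\g$ generates a dense subgroup, and uniqueness
follows.
\end{proof}

\section{Sufficiency of Nelson's condition}\label{sec:4}

Throughout this section $G$ is $1$-connected and $(\rho,\cD)$ is a continuous
$*$-representation of $\g$. For $x,y\in\g$ we put $y_t:=\Ad(\exp tx)y$.
Skew-symmetry gives
\begin{equation}\label{eq:comm}
\Re\la\rho(y)^2u,\rho(x)u\ra=\Re\la\rho(y)u,\rho([x,y])u\ra
\quad\mbox{ for }\quad u\in\cD.
\end{equation}

\begin{lem}\label{lem:comm}
Let $N\ge1$ be a selfadjoint operator on $\cH$ with a core
$\cD_0\subseteq\cD$, and put $\|u\|_1=\|N^{1/2}u\|$. Suppose that
\begin{description}
\item[\rm(i)] $\|\rho(x)u\|\le c\|u\|_1$ and
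$|\Re\la Nu,\rho(x)u\ra|\le c\|u\|_1^2$ for $u\in\cD_0$.
\end{description}
Then $\rho(x)$ is essentially skew-adjoint on $\cD_0$. Suppose further that
all $\rho(z)$, $z\in\g$, are essentially skew-adjoint on $\cD_0$, and that
\begin{description}
\item[\rm(ii)] $\|\rho((\ad x)^ky_t)u\|\le c(t)\|u\|_1$ for $u\in\cD_0$ and
$k=0,1,2$, with $c(t)$ locally bounded.
\end{description}
Then $x$ is compatible with $y$.
\end{lem}

\begin{proof}
The first assertion is Nelson's Commutator Theorem \cite[Thm.~X.37]{RS}. Put
$X=A(x)$ and $U_t=e^{tX}$, and let $\cH_1$ be the domain of $N^{1/2}$. It lies
in the domain of $X$, and (i) extends to the domain of $N$. For $a$ in the
domain of $X$ and $u=N^{-1}U_ta$ we have
$$\Big|\frac d{dt}\la N^{-1}U_ta,U_ta\ra\Big|=2|\Re\la Nu,Xu\ra|
\le2c\la N^{-1}U_ta,U_ta\ra.$$
Hence $U_t^*N^{-1}U_t\ge e^{-2c|t|}N^{-1}$. Taking inverses, we see that $U_t$
preserves $\cH_1$ with $\|U_tu\|_1\le e^{c|t|}\|u\|_1$. In particular, the
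orbits of $U$ in $\cH_1$ are weakly continuous.

By (ii), $\rho(y_t)$ and $\rho([x,y_t])$ extend from $\cD_0$ to bounded
operators $Y_t,Y_t'\colon\cH_1\to\cH$. By Taylor's formula, $Y_t'$ is the norm
derivative of $Y_t$. The operator $Y_t$ is skew-symmetric, and the identity
$$\la Y_t'u,u'\ra=\la Xu,Y_tu'\ra-\la Y_tu,Xu'\ra$$
extends from $\cD_0$ to $\cH_1$. For $v,w\in\cD_0$ put $v_t=U_tv$, $w_t=U_tw$
and $F(t)=\la Y_tv_t,w_t\ra$. Then $F(t+h)-F(t)$ equals
$$\la(Y_{t+h}-Y_t)v_{t+h},w_{t+h}\ra-\la v_{t+h}-v_t,Y_tw_{t+h}\ra
+\la Y_tv_t,w_{t+h}-w_t\ra.$$
After division by $h$, one entry of each scalar product converges in norm and
the other one weakly. Therefore
$$F'(t)=\la Y_t'v_t,w_t\ra-\la Xv_t,Y_tw_t\ra+\la Y_tv_t,Xw_t\ra=0.$$
This means that $A(y_t)U_tv=U_t\rho(y)v$ for $v\in\cD_0$. As $\cD_0$ is a core
for $A(y)$, \eqref{eq:cr} follows.
\end{proof}

\subsection*{Three squares}

\begin{lem}\label{lem:per}
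If $\rho$ satisfies $(N_3)$ and $t\mapsto y_t$ is periodic, then $x$ is
compatible with $y$.
\end{lem}

\begin{proof}
The Fourier series of the smooth curve $y_t$ converges in $\g$. By
Lemma~\ref{lem:closed}(a), we may thus assume that $y_t=\cos(kt)y+\sin(kt)z$
with $[x,y]=kz$, $[x,z]=-ky$ and $k\in\R$. Let $N$ be the closure of
$1-\rho(x)^2-\rho(y)^2-\rho(z)^2$. Then \eqref{eq:comm} gives
$\Re\la Nu,\rho(x)u\ra=0$, and Lemma~\ref{lem:comm} applies with $\cD_0=\cD$.
\end{proof}

We call $x\in\g$ {\it periodic} if $\Ad(\exp Tx)=\mathrm{id}$ for some $T>0$.

\begin{thm}\label{thm:three} {\rm(Three Squares Theorem)}
Suppose that
\begin{description}
\item[\rm(a)] the periodic elements span a dense subspace of $\g$, or
\item[\rm(b)] $G$ is the universal covering group of $\Diff(M)_0$.
\end{description}
Then every continuous $*$-representation of $\g$ satisfying $(N_3)$ integrates
to a unique unitary representation of $G$.
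\end{thm}

\begin{proof}
We verify the hypothesis of Proposition~\ref{prop:int}. In case (a) it follows
from Lemmas~\ref{lem:per} and \ref{lem:closed}(b).

In case (b), call a vector field {\it periodic at} $p\in M$ if, for some
$T>0$, its time $T$ flow is the identity on an open neighborhood $O$ of $p$.
By Lemma~\ref{lem:per}, it is then compatible with every field supported
in~$O$.

For each $p$, these fields span $\cV(M)$. Indeed, every field is a difference
of two fields not vanishing in $p$, and fields vanishing near $p$ are periodic
at $p$. So it suffices to see that a field $x$ with $x(p)\ne0$ agrees near $p$
with one that is periodic at $p$. If $\dim M=1$, take a field without zeros
which has the same germ. If $d=\dim M\ge2$, choose an open solid torus
$\mathbb S^1\times\R^{d-1}\subseteq M$ and a field $x_0$ which equals the
angular field $\partial_\theta$ on a smaller solid torus containing $p$. By the
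Flow Box Theorem, some orientation preserving germ of a diffeomorphism at $p$
carries the germ of $x_0$ to that of $x$. It extends to a diffeomorphism
$\varphi$ of $M$, and we take $\varphi_*x_0$.

Now fix $x\in\cV(M)$ and $p\in M$. Write $x=x_1+\cdots+x_k$ with all $x_j$
periodic at $p$, and let $O$ be the intersection of the corresponding
neighborhoods. Choose a compact neighborhood $C$ of $p$ and $\varepsilon>0$
such that a path which starts in $C$ and follows the fields $\pm x_j$ for a
total time at most $k\varepsilon$ stays in $O$. Let $\supp y\subseteq C$ and
$|t|\le\varepsilon$. Applying compatibility to one factor after the other, we
obtain \eqref{eq:cr} for
$$g=\big(\exp(tx_1/n)\cdots\exp(tx_k/n)\big)^n,\qquad
U=\big(e^{tA(x_1)/n}\cdots e^{tA(x_k)/n}\big)^n.$$
By Lemma~\ref{lem:approx}(b), \eqref{eq:trotter} and
Lemma~\ref{lem:closed}(a), it also holds for $(\exp tx,e^{tA(x)})$. The
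interiors of finitely many sets $C$ cover $M$. A partition of unity now yields
\eqref{eq:cr} for all $y$ and all $t$ in a fixed interval around $0$, hence,
by the group property, for all $t$.
\end{proof}

\begin{ex}
The closed span of the periodic elements is $\Ad(G)$-invariant, hence an
ideal. If $\fk$ is a finite dimensional semisimple Lie algebra, this ideal of
$C^\infty(M,\fk)$ contains the constant functions, so that (a) holds. It also
holds for the affine central extension of $C^\infty(\mathbb S^1,\fk)$, and for
the Virasoro algebra, where the rotation field and the center generate a dense
ideal. For the unitary group of a von Neumann algebra, (a) holds because $ip$
is periodic for every projection $p$.
\end{ex}

\subsection*{Series of squares}

A general Banach--Lie algebra need not have any non-zero periodic element. We
say that $x\in\g$ is {\it of exponential type} if, for every $y\in\g$, there is
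a $b>0$ for which $\{e^{-b|t|}y_t\colon t\in\R\}$ is bounded.

\begin{thm}\label{thm:series}
Suppose that the elements of exponential type span a dense subspace of $\g$.
This is the case if $G$ is a Banach--Lie group or a BCH--Lie group. Then every
continuous $*$-representation of $\g$ satisfying $(N)$ integrates to a unique
unitary representation of $G$.
\end{thm}

\begin{proof}
Let $x$ be of exponential type, $y\in\g$, and choose $c$ larger than the
corresponding constant $b$. With $w(s)=\cosh(cs)^{-2}$ we put
$$\Delta u=\rho(x)^2u+\int_\R w(s)\rho(y_s)^2u\,ds\quad\mbox{ for }\quad u\in\cD.$$
This is a Nelson Laplacian. In fact, the substitution $s=\tan\theta$ turns the
integral into $\int_{-\pi/2}^{\pi/2}\rho(\xi(\theta))^2u\,d\theta$ with
$\xi(\theta)=y_s/(\cos\theta\cosh cs)$. All derivatives $(\ad x)^ky_s$ are
$O(e^{b|s|})$, so that $\xi$ vanishes to infinite order at the endpoints. Its
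coefficients $x_m$ in the real trigonometric orthonormal basis therefore
decrease rapidly, and the integral equals $\sum_m\rho(x_m)^2u$.

Let $N$ be the closure of $1-\Delta$. By \eqref{eq:comm} and integration by
parts,
$$2\Re\la Nu,\rho(x)u\ra=-\int_\R w(s)\frac d{ds}\|\rho(y_s)u\|^2\,ds
=\int_\R w'(s)\|\rho(y_s)u\|^2\,ds.$$
Since $|w'|\le2cw$, condition (i) of Lemma~\ref{lem:comm} holds. For
$\varphi\in C_c^\infty(\R)$ put $y^\varphi=\int\varphi(s)y_s\,ds$. The
Cauchy--Schwarz inequality gives
$\|\rho(y^\varphi)u\|\le\|\varphi/\sqrt w\|_{L^2}\|u\|_1$. As $\Ad(\exp tx)$
translates $\varphi$ and $\ad x$ replaces it by $-\varphi'$, condition (ii)
holds for $y^\varphi$. Thus $x$ is compatible with all $y^\varphi$, hence with
their limit $y$. Now Lemma~\ref{lem:closed}(b) and Proposition~\ref{prop:int}
apply.

In a Banach--Lie algebra every element is of exponential type. For a BCH--Lie
group, the derivative of $(tx)*(\varepsilon y)$ at $\varepsilon=0$ is
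holomorphic in $t$ near $0$. Its Taylor coefficients are $b_n(\ad x)^ny$,
where $\sum_nb_nz^n=z/(1-e^{-z})$ and $|b_{2n}|\ge(2\pi)^{-2n}$. Hence
$b^{-n}(\ad x)^ny$ is bounded for some $b>0$, and the analytic curve $y_t$ is
$O(e^{b|t|})$.
\end{proof}

\subsection*{One Laplacian}

Under a mild uniformity assumption a single operator suffices, as in finite
dimensions. Let $\g$ be $\cV(M)$, or $C^\infty(M,\fk)$ with $\dim\fk<\infty$,
or a central extension of one of these by a continuous real cocycle. A
subspace $\cD_0\subseteq\cD$ has {\it finite order} if there is a $k$ such
that all maps $y\mapsto\rho(y)u$, $u\in\cD_0$, are continuous for the
$C^k$-norm.

Choose a Riemannian metric on $M$ and a scalar product on $\fk$. Put
$\Lambda=1+\nabla^*\nabla$ and $(y,z)=\int_M\la\Lambda^sy,\Lambda^sz\ra$. Let
$(e_j)$ be an orthonormal basis of eigensections of $\Lambda$, ordered by
eigenvalue. We take $s\in\N$ so large that $\|e_j\|_{C^k}=O(j^{-3})$, which is
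possible by Sobolev's inequality and Weyl's law. For a central extension we
also require the cocycle to be bounded for $(\cdot,\cdot)$, and we add a
central vector as the first element of the basis. On sections, $\ad x$ is a
covariant derivative, or zero, plus an operator of order zero. Hence its
symmetric part has order zero, and
\begin{equation}\label{eq:sob}
|([x,y],y)|\le c_x(y,y),\qquad|([x,e_j],e_l)|\le c_xj.
\end{equation}

\begin{thm}\label{thm:one}
Let $\cD_0\subseteq\cD$ be a dense subspace of finite order. If the series
$\sum_j\rho(e_j)^2$, summed eigenspace by eigenspace, converges on $\cD_0$ to
an essentially selfadjoint operator $\Delta$, then $\rho$ is integrable.
\end{thm}

\begin{proof}
Let $N$ be the closure of $1-\Delta$ and $u\in\cD_0$. The expansion
$y=\sum_j(y,e_j)e_j$ converges in $\g$, so that
$\|\rho(y)u\|\le(y,y)^{1/2}\|u\|_1$. The matrix
$S_{jl}=\Re\la\rho(e_j)u,\rho(e_l)u\ra$ is positive semidefinite, with entries
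$O(j^{-3}l^{-3})$. By \eqref{eq:comm},
$$\Re\la\Delta u,\rho(x)u\ra=\sum_{j,l}([x,e_j],e_l)S_{jl}.$$
By \eqref{eq:sob}, this series converges absolutely, and its partial sums over
$j,l\le n$ have modulus at most $c_x\sum_jS_{jj}\le c_x\|u\|_1^2$. Thus
Lemma~\ref{lem:comm} applies to all $x$ and $y$, and
Proposition~\ref{prop:int} completes the proof.
\end{proof}

Nelson's deduction of Harish-Chandra's theorem on admissible modules
(\cite{HC53}, \cite{Nel59}) now carries over.

\begin{cor}\label{cor:hc}
Let a compact group $K$ act on $M$ by isometries, preserving the cocycle if
there is one. Let $\tau$ be a continuous unitary representation of $K$ on
$\cH$ with finite multiplicities which preserves $\cD$ and satisfies
$\tau(k)\rho(x)\tau(k)^{-1}=\rho(k.x)$. If the $K$-finite vectors form a
subspace of $\cD$ of finite order, then $\rho$ is integrable.
\end{cor}

\begin{proof}
The partial sums in Theorem~\ref{thm:one} commute with $\tau(K)$. On each of
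the finite dimensional isotypic subspaces they are thus hermitian operators
whose quadratic forms converge. So $\Delta$ exists on the $K$-finite vectors
and has an orthonormal basis of eigenvectors.
\end{proof}

For the rotation group of $M=\mathbb S^1$ this is the situation of the highest
weight modules integrated by Goodman and Wallach \cite{GW84,GW85}. The
corollary assumes neither positivity of the energy nor energy bounds.

\section{Necessity of Nelson's condition}\label{sec:5}

\begin{thm}\label{thm:nec}
Let $(\pi,\cH)$ be a smooth unitary representation of a regular Lie group $G$.
Then every Nelson Laplacian of $\dd\pi$ is essentially selfadjoint on every
dense $G$-invariant subspace $\cD\subseteq\cH^\infty$.
\end{thm}

We shall use a random walk on $G$. Since $\Ad(g)$ may grow arbitrarily fast,
we can control the error terms only on compact sets. These are provided by the
following two lemmas.

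\begin{lem}\label{lem:prod}
Let $J$ be a countable totally ordered set, $(\lambda_j)_{j\in J}$ a summable
family of positive numbers, and $\cK\subseteq C([0,1],\g)$ compact. Then all
finite products $c_{j_1}\cdots c_{j_k}$ with $j_1<\cdots<j_k$ and
$c_j\in\evol(\lambda_j\cK)$ lie in one compact subset of $G$.
\end{lem}

\begin{proof}
We may assume that $0\in\cK$. Choose $\ell_j>0$ with $\sum_j\ell_j=1$ such that
$(\lambda_j/\ell_j)$ vanishes at infinity. Put $t_j=\sum_{i>j}\ell_i$. The
intervals $]t_j,t_j+\ell_j[$ are disjoint and arranged in the order opposite to
that of $J$. Let $\sigma(r)=3r^2-2r^3$. For $\kappa=(\kappa_j)\in\cK^J$ put
$$\xi_\kappa(t_j+r\ell_j)=\frac{\lambda_j}{\ell_j}\sigma'(r)\kappa_j(\sigma(r))
\quad\mbox{ for }\quad0\le r\le1,$$
and $\xi_\kappa=0$ elsewhere. This is a sum of continuous curves, and it
converges uniformly in $t$ and $\kappa$. Hence
$\kappa\mapsto\evol(\xi_\kappa)$ is continuous on the compact space $\cK^J$.
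Its values on the finitely supported families include all our products.
\end{proof}

Let $(x_m)$ be rapidly decreasing and let $\varepsilon_{jm}$, $j,m\in\N$, be
independent symmetric random signs. The random elements
$\eta_j=\sum_m\varepsilon_{jm}x_m$ take their values in a compact subset of
$\g$. For a power $n$ of $2$ we put
$$h_k=\exp(\eta_1/\sqrt n)\cdots\exp(\eta_k/\sqrt n),\qquad0\le k\le n.$$

\begin{lem}\label{lem:tight}
There is a compact set $C\subseteq G$ such that, for every $n$, the probability
that $h_0,\ldots,h_n\in C$ is at least $1/2$.
\end{lem}

The use of second order increments on dyadic intervals in the proof is taken
from the theory of rough paths \cite{Ly98}.

\begin{proof}
{\bf Step 1:} For a dyadic interval $I\subseteq[0,1]$ put $r_I=|I|^{2/5}$. If
$|I|\ge1/n$, we write $j\in I$ when $[\frac{j-1}n,\frac jn]\subseteq I$, and
we define
$$S_I=\frac1{\sqrt n}\sum_{j\in I}\eta_j=\sum_ms_{I,m}x_m,\qquad
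L_I=\frac1{2n}\sum_{i,j\in I,\ i<j}[\eta_i,\eta_j]=\sum_{m,l}s_{I,m,l}[x_m,x_l].$$
Here $s_{I,m}=n^{-1/2}\sum_j\varepsilon_{jm}$ and
$s_{I,m,l}=\frac1{2n}\sum_{i<j}\varepsilon_{im}\varepsilon_{jl}$ have
$L^2$-norms at most $|I|^{1/2}$ and $|I|$. On polynomials of degree at most $2$
in independent signs, the $L^{20}$-norm is bounded by a universal multiple of
the $L^2$-norm (\cite{Bo70}). Therefore
$$\mathbb P(|s_{I,m}|>Rm\,r_I)\le\frac{c|I|^2}{(Rm)^{20}},\qquad
\mathbb P(|s_{I,m,l}|>Rml\,r_I^2)\le\frac{c|I|^4}{(Rml)^{20}}.$$
Fix $R$ so large that the sum of these bounds over all $I,m,l$ is at most
$1/2$. The set
$$B=\Big\{\sum_mb_mx_m+\sum_{m,l}b_{ml}[x_m,x_l]\colon|b_m|\le Rm,\ |b_{ml}|\le Rml\Big\}$$
is absolutely convex, and it is compact as a continuous image of a cube. With
probability at least $1/2$ we have
\begin{equation}\label{eq:good}
S_I\in r_IB\quad\mbox{ and }\quad L_I\in r_I^2B\quad\mbox{ for all }I.
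\end{equation}
We assume \eqref{eq:good} from now on. The compact sets found below depend only
on $B$.

{\bf Step 2:} Put $a_I=\exp(S_I+L_I)$. For $|I|=1/n$ these are the factors of
$h_n$. If $|I|>1/n$ and $I',I''$ are the left and right halves of $I$, then
$$S_I=S_{I'}+S_{I''},\qquad L_I=L_{I'}+L_{I''}+\tfrac12[S_{I'},S_{I''}].$$
Hence $c_I:=a_{I'}a_{I''}a_I^{-1}$ equals $\gamma_b(r_I)$ for some
$b=(s',l',s'',l'')\in B^4$, where
\begin{align*}
\gamma_b(r)={}&\exp(rs'+r^2l')\exp(rs''+r^2l'')\\
&\cdot\exp\big(-r(s'+s'')-r^2(l'+l''+\tfrac12[s',s''])\big).
\end{align*}
The logarithmic derivative of $r\mapsto\exp(rs+r^2l)$ is $s+2rl+O(r^2)$. By the
product rule, the terms of order $0$ and $1$ in $\delta\gamma_b(r)$ cancel.
Taylor's formula gives $\delta\gamma_b(r)=r^2q(r,b)$ with $q$ continuous. The
curves $t\mapsto t^2q(rt,b)$, for $0\le r\le1$ and $b\in B^4$, form a compact
set $\cK\subseteq C([0,1],\g)$, and
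\begin{equation}\label{eq:third}
c_I\in\evol(r_I^3\cK).
\end{equation}

{\bf Step 3:} For $t=k/n$, the binary expansion of $t$ decomposes $[0,t]$ into
consecutive dyadic intervals $I_1,\ldots,I_p$ of strictly decreasing length.
Put $u(t)=a_{I_1}\cdots a_{I_p}$ and $u(0)=\1$. We have $S_I+L_I\in2r_IB$, and
each length occurs at most once. By Lemma~\ref{lem:prod} with
$\lambda_j=2^{-2j/5}$, all $u(t)$ lie in a compact set $C_0$.

Order the dyadic intervals by their right endpoints, and those with the same
right endpoint by increasing length. We claim that
\begin{equation}\label{eq:carry}
h_k=\Big(\prod_{I\subseteq[0,k/n],\ |I|>1/n}\tilde c_I\Big)u(k/n),
\qquad\tilde c_I:=u(\min I)\,c_I\,u(\min I)^{-1}.
\end{equation}
To pass from $k$ to $k+1$, we append the factor $a_{[k/n,(k+1)/n]}$ to
$u(k/n)$. As long as the last two intervals have equal length, they are the
halves of a dyadic interval $I$, and we merge them by
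$$u(\min I)\,a_{I'}a_{I''}=\tilde c_I\,u(\min I)\,a_I.$$
This produces the factors $\tilde c_I$ with right endpoint $(k+1)/n$, in order
of increasing length, and it leaves $u((k+1)/n)$. So \eqref{eq:carry} follows
by induction.

By \eqref{eq:third}, $\tilde c_I\in\evol(r_I^3\Ad(C_0)\cK)$. The set
$\Ad(C_0)\cK$ is compact, and $\sum_Ir_I^3=\sum_j2^j2^{-6j/5}$ is finite. A
second application of Lemma~\ref{lem:prod} places the product in
\eqref{eq:carry} in a compact set $C_1$, and we take $C=C_1C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Let $\Delta=\sum_m\dd\pi(x_m)^2$. As $\Delta\le0$, it suffices to show that
every $w$ orthogonal to $(1-\Delta)\cD$ vanishes. For $v\in\cD$ put
$f(g)=\la\pi(g)v,w\ra$. The invariance of $\cD$ gives
$\la\Delta\pi(g)v,w\ra=f(g)$. The norms
$\|\dd\pi(\eta_1)^3\pi(g)v\|=\|\dd\pi(\Ad(g)^{-1}\eta_1)^3v\|$ are bounded for
$g$ in the compact set $C^{-1}$. Uniformly for these $g$, Taylor's formula
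thus yields
$$\E f\big(\exp(-\eta_1/\sqrt n)g\big)=\Big(1+\frac1{2n}\Big)f(g)+O(n^{-3/2}).$$
Let $T$ be the first $k\le n$ with $h_k\notin C$, and $T=n$ if there is none.
Summing over the steps of the walk $h_k^{-1}$ up to the stopping time $T$, we
obtain
$$\la v,w\ra=\E\Big[\Big(1+\frac1{2n}\Big)^{-T}f(h_T^{-1})\Big]+O(n^{-1/2}).$$
Now $|f|\le\|v\|\|w\|$ and $\mathbb P(T=n)\ge1/2$. For $n\to\infty$ we get
$|\la v,w\ra|\le\frac12(1+e^{-1/2})\|v\|\|w\|$. Since $\cD$ is dense, $w=0$.
\end{proof}

In the following solution of (IR), an {\it extension} of $\rho$ is a continuous
$*$-representation extending $\rho$ to a larger subspace of the same Hilbert
space. We call $\rho$ {\it maximal} if it has no proper extension.

\begin{cor}\label{cor:bij}
Let $G$ be as in Theorem~{\rm\ref{thm:three}} or Theorem~{\rm\ref{thm:series}}.
A continuous $*$-representation of $\g$ is integrable if and only if it has an
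extension satisfying $(N)$. The map $\pi\mapsto(\dd\pi,\cH^\infty)$ is a
bijection from the smooth unitary representations of $G$ onto the maximal
continuous $*$-representations of $\g$ satisfying $(N)$. For the groups of
Theorem~{\rm\ref{thm:three}}, one may replace $(N)$ by $(N_3)$.
\end{cor}

\begin{proof}
The first assertion combines these theorems with Theorem~\ref{thm:nec}. If
$\rho$ satisfies the relevant condition, then so does every extension, with
the same closures $A(x)$. All extensions therefore integrate to the same
$\pi$, so that $\dd\pi$ is the largest one.
\end{proof}

For arbitrary regular groups one obtains a criterion by allowing variable
coefficients. Let $\hat\cD\subseteq L^2(\R,\cH)$ be the space of compactly
supported functions $F\colon\R\to\cD$ with the following property: for all
$k\ge0$ and all smooth curves $\xi_1,\ldots,\xi_k$ in $\g$, the function
$\rho(\xi_1)\cdots\rho(\xi_k)F$ is smooth and all its derivatives are
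$\cD$-valued. This space contains $C_c^\infty(\R)\otimes\cD$. For $x,y\in\g$,
$$P=\frac d{dt}-\rho(x)\quad\mbox{ and }\quad Q=\rho(y_t)$$
are commuting skew-symmetric operators preserving $\hat\cD$.

\begin{prop}\label{prop:general}
Let $G$ be any $1$-connected regular Lie group. A continuous $*$-representation
is integrable if all $\rho(x)$ are essentially skew-adjoint and all operators
$P^2+Q^2$ are essentially selfadjoint. Conversely, $(\dd\pi,\cH^\infty)$ has
both properties for every smooth unitary representation $\pi$.
\end{prop}

\begin{proof}
The operators $P$ and $Q$ are restrictions of the generators of the unitary
groups $(V_sF)(t)=e^{-sA(x)}F(t+s)$ and $(W_rF)(t)=e^{rA(y_t)}F(t)$. By
Nelson's criterion for $\R^2$, they are essentially skew-adjoint and the two
groups commute. As $e^{rA(y_t)}$ is strongly continuous in $t$, this means
that $x$ is compatible with $y$, and Proposition~\ref{prop:int} applies. For
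$\rho=\dd\pi$, the groups $V$ and $W$ commute, and $\hat\cD$ is a dense
invariant space of smooth vectors for them. So Theorem~\ref{thm:nec} applies,
once to $G$ and once to $\R^2$.
\end{proof}

\begin{prob}
Does $(N)$ imply integrability for every $1$-connected regular Lie group? Do
finite sums of squares suffice for every Banach--Lie group, and do two squares
suffice for $\cV(M)$?
\end{prob}

\section{Strongly positive functionals}\label{sec:6}

In this section $G$ is any $1$-connected regular Lie group. We endow
$U_\C(\g)$ with the involution given by $x^*=-x$ for $x\in\g$. The following
notions go back to \cite{Po74} and \cite{Sch78}.

\begin{defn}
A hermitian matrix $(a_{jk})\in M_n(U_\C(\g))$ is {\it $G$-positive} if
$\sum_{j,k}\la\dd\pi(a_{jk})w_k,w_j\ra\ge0$ for all smooth unitary
representations $\pi$ of $G$ and all smooth vectors $w_j$. A
$*$-representation $(\rho,\cD)$ is {\it completely strongly positive} if
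$\sum_{j,k}\la\rho(a_{jk})v_k,v_j\ra\ge0$ for all $G$-positive matrices and all
$v_j\in\cD$. A linear functional $\lambda$ on $U_\C(\g)$ is {\it strongly
positive} if $\lambda(a)\ge0$ for all $G$-positive $a\in U_\C(\g)$. It is {\it
continuous} if all maps $(x_1,\ldots,x_n)\mapsto\lambda(x_1\cdots x_n)$ are.
\end{defn}

\begin{thm}\label{thm:dil}
A continuous $*$-representation $(\rho,\cD)$ is completely strongly positive
if and only if it is the restriction of $\dd\pi$ for a smooth unitary
representation $\pi$ of $G$ on a Hilbert space containing $\cH$.
\end{thm}

\begin{proof}
Such a restriction is clearly completely strongly positive. For the converse,
let $(v_j)_{j\in J}$ be a linear basis of $\cD$. Consider the real vector space
of hermitian $J\times J$-matrices over $U_\C(\g)$ with finitely many non-zero
entries. The functionals $(a_{jk})\mapsto\sum\la\dd\pi(a_{jk})w_k,w_j\ra$ on
this space form a convex cone, as one sees by taking direct sums. By the
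Bipolar Theorem, the functional defined by $\rho$ and $(v_j)$ lies in its
pointwise closure. So there is a net of smooth representations
$(\pi_i,\cH_i)$ and linear maps $V_i\colon\cD\to\cH_i^\infty$ with
\begin{equation}\label{eq:net}
\la\dd\pi_i(a)V_iv,V_iw\ra\to\la\rho(a)v,w\ra
\quad\mbox{ for }\quad a\in U_\C(\g),\ v,w\in\cD.
\end{equation}
Expanding the square of the norm shows that
$\|\dd\pi_i(x)V_iv-V_i\rho(x)v\|\to0$.

Form the Hilbert space ultraproduct of the $\cH_i$ along an ultrafilter which
contains the tails of the net. The $\pi_i$ induce on it a unitary
representation $\sigma$ of the abstract group $G$. By \eqref{eq:net}, the map
$v\mapsto(V_iv)$ embeds $\cD$ isometrically, and we regard it as an inclusion.
Taylor's formula for the $\pi_i$ passes to the limit and gives
$$\|\sigma(\exp tx)v-v-t\rho(x)v\|\le\tfrac12t^2\|\rho(x)^2v\|
\quad\mbox{ for }\quad v\in\cD.$$
On the span $\tilde\cD$ of $\sigma(G)\cD$, the groups $\sigma(\exp tx)$ are
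therefore differentiable, with derivatives at $0$ given by
$$\tilde\rho(x)\sigma(g)v=\sigma(g)\rho(\Ad(g)^{-1}x)v.$$
This formula shows that $(\tilde\rho,\tilde\cD)$ is a continuous
$*$-representation which restricts to $\rho$. Since $\tilde\cD$ is invariant
under $\sigma(\exp tx)$, it is a core for the generator of this group on the
closure of $\tilde\cD$ (\cite[Thm.~VIII.10]{RS}). Relation \eqref{eq:cr} holds
for all pairs $(g,\sigma(g))$. Hence Proposition~\ref{prop:int} integrates
$\tilde\rho$.
\end{proof}

\begin{thm}\label{thm:moment} {\rm(Solution of the moment problem)}
A linear functional on $U_\C(\g)$ is integrable if and only if it is continuous
and strongly positive.
\end{thm}

\begin{proof}
Both conditions are clearly necessary. Suppose that $\lambda$ satisfies them.
Then it is positive, and the GNS construction gives
$\lambda(a)=\la\rho(a)v,v\ra$ with $\cD=\rho(U_\C(\g))v$. The representation
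$\rho$ is continuous because
$$\|\rho(x_1\cdots x_nb)v\|^2=(-1)^n\lambda(b^*x_n\cdots x_1x_1\cdots x_nb).$$
If $(a_{jk})$ is $G$-positive, then so is $\sum_{j,k}b_j^*a_{jk}b_k$ for all
$b_j\in U_\C(\g)$. Thus $\rho$ is completely strongly positive, and
Theorem~\ref{thm:dil} applies.
\end{proof}

In particular, a pointwise limit of integrable functionals is integrable
whenever it is continuous. No equicontinuity is required.

\section{Representations without analytic vectors}\label{sec:7}

Following \cite{Ne11}, we call $v\in\cD$ {\it analytic} if
$\sum_n\|\rho(x)^nv\|/n!$ converges for all $x$ in a $0$-neighborhood of $\g$.
Vectors with an analytic orbit map have this property. The next example, a
variant of the one in \cite[Sect.~6]{Ne11}, settles the problem stated at the
end of \cite[Sect.~5]{Ne11}.

\begin{ex}\label{ex:orlicz}
Let $G$ be the additive group of the Banach space of real measurable functions
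on $[0,1]$, modulo null functions, with
$\|f\|:=\sup_{n\in\N}n^{-2}\|f\|_{L^n}<\infty$. It acts on $L^2([0,1])$ by
$\pi(f)v=e^{if}v$. By H\"older's inequality all bounded functions are smooth
vectors, so that $\pi$ is smooth.

Given $v\ne0$, choose a set $E$ of measure $m>0$ on which $|v|\ge c>0$. Put
$f(t)=(\log|E\cap[0,t]|)^2$ on $E$ and $f=0$ elsewhere. Then
$\int f^n=\int_0^m(\log t)^{2n}\,dt$ lies between $m(2n)!$ and $(2n)!$. Hence
$\|f\|\le4$ and $\|f^nv\|^2\ge c^2m(4n)!$. So $\pi$ has no non-zero analytic
vector.
\end{ex}

For vector fields the failure is not restricted to special representations.

\begin{thm}\label{thm:noana}
If $v$ is an analytic vector of a continuous $*$-representation of $\cV(M)$,
then $\rho(y)v=0$ for all $y\in\cV(M)$.
\end{thm}

\begin{proof}
Apply the characterization of analytic maps in \cite[Sect.~3]{Ne11} to
$a\mapsto\rho(a)v$. It provides a continuous seminorm $p$ for which the
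symmetrization of $\rho(x_1)\cdots\rho(x_n)v$ has norm at most
$C\,n!\,p(x_1)\cdots p(x_n)$. Fix $x$ and choose $r>0$ with $rp(x)\le1/2$. For a
complex vector field $y$, the series
$$F(t)=\sum_{n=0}^\infty\frac{t^{n+1}}{(n+1)!}\sum_{j=0}^n\rho(x^jyx^{n-j})v$$
then converges on the disc $|t|\le r$, with $\|F(t)\|\le C'p(y)$. Suppose that
$[x,y]=iky$ with $0\ne k\in\R$. Then
$F(t)=\frac{1-e^{-ikt}}{ik}e^{t\rho(x)}\rho(y)v$ as a formal power series, so
that $\la F(t),F(\bar t)\ra=k^{-2}(2-2\cos kt)\|\rho(y)v\|^2$. For $t=ir$ we
find
\begin{equation}\label{eq:decay}
\|\rho(y)v\|^2\le\frac{C'^2k^2p(y)^2}{2\cosh kr-2}.
\end{equation}

Consider an open solid torus $\mathbb S^1\times\R^{d-1}\subseteq M$, one of its
coordinate fields $\partial$, and $h\in C_c^\infty(\R^{d-1})$. Let $x$ agree
with $\partial_\theta$ near $\mathbb S^1\times\supp h$. For
$y=e^{ik\theta}h\partial$, the number $p(y)$ grows polynomially in $k$. By
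\eqref{eq:decay}, the $\cH$-valued distribution
$f\mapsto\rho(f(\theta)h\partial)v$ on $\mathbb S^1$ has exponentially
decreasing Fourier coefficients. It is therefore a real analytic function
$T(\theta)$.

This remains true after any orientation preserving smooth change
$\theta=\psi(\theta')$ of the angular coordinate. Such a change replaces $T$ by
$(\psi')^m\,T\circ\psi$, where $m=2$ for $\partial=\partial_\theta$ and $m=1$
otherwise. Given $\theta_0$, choose $\psi$ equal to the identity on some
interval, with $\psi(\theta_0)=\theta_0$ and $\psi'(\theta_0)=2$. The two
analytic functions agree on that interval, hence everywhere, and this forces
$T(\theta_0)=0$. The fields $f(\theta)h\partial$, for all solid tori, span a
dense subspace of $\cV(M)$, and the theorem follows.
\end{proof}

\begin{thebibliography}{Sch90}

\bibitem[Bo70]{Bo70} Bonami, A., {\it \'Etude des coefficients de Fourier des
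fonctions de $L^p(G)$}, Ann. Inst. Fourier {\bf 20} (1970), 335--402.

\bibitem[BY75]{BY75} Borchers, H.-J., and J. Yngvason, {\it Integral
representations for Schwinger functionals and the moment problem over nuclear
spaces}, Comm. Math. Phys. {\bf 43} (1975), 255--271.

\bibitem[Ch68]{Ch68} Chernoff, P. R., {\it Note on product formulas for
operator semigroups}, J. Funct. Anal. {\bf 2} (1968), 238--242.

\bibitem[FL74]{FL74} Faris, W. G., and R. B. Lavine, {\it Commutators and
self-adjointness of Hamiltonian operators}, Comm. Math. Phys. {\bf 35} (1974),
39--48.

\bibitem[Fr77]{Fr77} Fr\"ohlich, J., {\it Application of commutator theorems to
the integration of representations of Lie algebras and commutation relations},
Comm. Math. Phys. {\bf 54} (1977), 135--150.

\bibitem[Gl12]{Gl12} Gl\"ockner, H., {\it Regularity properties of
infinite-dimensional Lie groups, and semiregularity}, arXiv:1208.0715.

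\bibitem[GN26]{GN26} Gl\"ockner, H., and K.-H. Neeb, ``Infinite-Dimensional Lie
Groups,'' arXiv:2602.12362.

\bibitem[GW84]{GW84} Goodman, R., and N. R. Wallach, {\it Structure and unitary
cocycle representations of loop groups and the group of diffeomorphisms of the
circle}, J. Reine Angew. Math. {\bf 347} (1984), 69--133.

\bibitem[GW85]{GW85} Goodman, R., and N. R. Wallach, {\it Projective unitary
positive-energy representations of $\Diff(S^1)$}, J. Funct. Anal. {\bf 63}
(1985), 299--321.

\bibitem[Ha20]{Ha20} Hanusch, M., {\it The strong Trotter property for locally
$\mu$-convex Lie groups}, J. Lie Theory {\bf 30} (2020), 25--32.

\bibitem[HC53]{HC53} Harish-Chandra, {\it Representations of a semisimple Lie
group on a Banach space I}, Trans. Amer. Math. Soc. {\bf 75} (1953), 185--243.

\bibitem[JN19]{JN19} Janssens, B., and K.-H. Neeb, {\it Projective unitary
representations of infinite dimensional Lie groups}, Kyoto J. Math. {\bf 59}
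(2019), 293--341; arXiv:1501.00939.

\bibitem[Jo75]{Jo75} Jorgensen, P. E. T., {\it Representations of differential
operators on a Lie group}, J. Funct. Anal. {\bf 20} (1975), 105--135.

\bibitem[JM84]{JM84} Jorgensen, P. E. T., and R. T. Moore, ``Operator
Commutation Relations,'' Reidel, Dordrecht, 1984.

\bibitem[Ly98]{Ly98} Lyons, T., {\it Differential equations driven by rough
signals}, Rev. Mat. Iberoamericana {\bf 14} (1998), 215--310.

\bibitem[Me11]{Me11} Merigon, S., {\it Integrating representations of
Banach--Lie algebras}, J. Funct. Anal. {\bf 260} (2011), 1463--1475.

\bibitem[Ne11]{Ne11} Neeb, K.-H., {\it On analytic vectors for unitary
representations of infinite dimensional Lie groups}, Ann. Inst. Fourier
{\bf 61} (2011), 1839--1874; arXiv:1002.4792.

\bibitem[Nel59]{Nel59} Nelson, E., {\it Analytic vectors}, Ann. of Math.
{\bf 70} (1959), 572--615.

\bibitem[NS59]{NS59} Nelson, E., and W. F. Stinespring, {\it Representation of
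elliptic operators in an enveloping algebra}, Amer. J. Math. {\bf 81} (1959),
547--560.

\bibitem[Po74]{Po74} Powers, R. T., {\it Selfadjoint algebras of unbounded
operators II}, Trans. Amer. Math. Soc. {\bf 187} (1974), 261--293.

\bibitem[RS]{RS} Reed, M., and B. Simon, ``Methods of Modern Mathematical
Physics,'' Vols.~I and II, Academic Press, New York, 1972 and 1975.

\bibitem[Sch78]{Sch78} Schm\"udgen, K., {\it Positive cones in enveloping
algebras}, Rep. Math. Phys. {\bf 14} (1978), 385--404.

\bibitem[Sch90]{Sch90} Schm\"udgen, K., ``Unbounded Operator Algebras and
Representation Theory,'' Birkh\"auser, Basel, 1990.

\bibitem[TL99]{TL99} Toledano Laredo, V., {\it Integrating unitary
representations of infinite-dimensional Lie groups}, J. Funct. Anal. {\bf 161}
(1999), 478--508.

\end{thebibliography}

\end{document}
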